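# Lookahead Auctions in Matroids: Beyond Half of the Optimal Revenue

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller faces bidders with arbitrarily correlated private values and can serve any independent set of a matroid. The best revenue guarantee known for a polynomial-time auction with oracle access to the prior is one half of the optimum (Chawla, Fu, and Karlin, 2014). We show that one half is not the limit. For every matroid and every prior, our auction earns at least 13/25 of the revenue of the best truthful-in-expectation auction. It is universally truthful, chooses its finalists without consulting the prior, and posts a conditional monopoly price to each of them. The proof reduces the Bayesian guarantee to an inequality that must hold profile by profile. With two bidders and one item, the best constant in this inequality is exactly $e/(2e-1)$.

## 1 Introduction

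When values are independent, revenue is maximized by serving the feasible set of bidders with the highest ironed virtual surplus (Myerson, 1981). No comparable rule is available when values are correlated and bidders must never regret participating. The optimal auction then solves a linear program whose size is typically exponential in the number of bidders.

The standard response is the *lookahead auction*. The seller selects the efficient set of bidders and offers each of them the best price given the other bids. Ronen (2001) showed that this earns half of the optimal revenue for a single item. Chawla, Fu, and Karlin (2014) proved the same for all matroids, a class that includes multi-unit sales and many matching and network markets. The single-item guarantee has since been improved. For general matroids, we know of no polynomial-time auction that guarantees any constant above one half.

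In this paper, we construct one, with guarantee $13/25$. The seller cuts the range of values into random brackets. Within each bracket, she shortlists the best set of bidders that can be split into three feasible sets, and she picks one of the three by lot. She randomizes between this selection and the efficient one. Only then does she consult the prior, to price each finalist.

The lookahead auction loses revenue when the optimal auction charges high bidders prices they rarely accept, and otherwise sells to their rivals. Recovering the loss requires giving the rivals a chance. But the seller does not know which rivals matter, and every chance she gives them is taken from the high bidders. Random brackets address the second problem, because two bidders seldom share a bracket when their bids are far apart. The threefold shortlist addresses the first. A rival on the list is selected with constant probability, and a rival off the list raises the thresholds of three bidders who are on it.

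We do not claim that $13/25$ is the best possible constant. We do solve the underlying pointwise problem exactly for two bidders and one item. Its value is $e/(2e-1)\approx0.613$, which bounds what our approach can deliver for all matroids.

**Organization.** After reviewing earlier work, we set up the model in Section 2. Section 3 presents the auction and its guarantee, and Section 4 treats the two-bidder case. Section 5 concludes. All proofs are in the Appendix.

**Related literature.** Crémer and McLean (1988) extract the full surplus from correlated bidders, but their auction is not ex-post individually rational. With that requirement, optimal deterministic auctions are NP-hard to compute (Papadimitriou and Pierrakos, 2011). Optimal randomized auctions can be computed in time polynomial in the size of the *joint* support (Dobzinski, Fu, and Kleinberg, 2011). We work in the oracle model of Ronen and Saberi (2002), where time must be polynomial in the sizes of the *marginal* supports.

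For a single item, Dobzinski, Fu, and Kleinberg (2011) beat one half by optimizing jointly over the $k$ highest bidders. Chen, Hu, Lu, and Wang (2011) prove a guarantee for this auction that tends to $e/(e+1)$, and Dobzinski and Uziely (2018) show that the limit is tight. Our constant does not improve on these single-item results. The joint optimization, however, takes time exponential in $k$, and in a matroid $k$ must exceed the rank. From the first two of these papers we borrow the idea of imitating the optimal auction while falling back on prior-free prices and lotteries.

The closest work is Chawla, Fu, and Karlin (2014), whose analysis charges excluded bidders to efficient ones by basis exchange. Li (2013) and Roughgarden and Talgam-Cohen (2013) study matroids under distributional assumptions that we do not make.

Feldman, Gravin, Tang, and Wald (2022) introduce pooling into the single-item lookahead auction. Their format guarantees $4/7$ with independent values, but only $1/2$ with correlated values. We use pooling only to choose the finalists, and we price each finalist using the exact bids of all the others. Random rounding on a logarithmic scale appears in the consensus auctions of Goldberg and Hartline (2003).

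## 2 Model

### 2.1 Environment

There is a set $N$ of $n$ bidders. The feasible sets of winners are the independent sets of a matroid $\mathcal M$ on $N$. We assume without loss of generality that $\mathcal M$ has no loops, and we write $\mathrm{cl}$ for its closure operator. For standard matroid facts, see Oxley (2011).

The profile of values $v$ is drawn from an arbitrary distribution on $V_1\times\dots\times V_n$, where each $V_i\subset\mathbb R_+$ is finite. The seller knows the sets $V_i$. She can test independence in $\mathcal M$, and she can query the distribution of $v_i$ given $v_{-i}$. *Polynomial time* means polynomial in $n$ and $\sum_i|V_i|$.

Bidders who bid zero are discarded, so at any given profile we may take all bids to be positive. Bidders are ranked by decreasing bid, with ties broken by index. The *greedy basis* $B$ consists of the bidders who are not spanned by those ranked above them. Greedy bases have three familiar properties:

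- For every initial segment $H$ of the ranking, $B\cap H$ spans $H$.
- For $j\notin B$, the unique circuit in $B+j$ consists of $j$ and bidders ranked above $j$.
- Raising the bid of a member of $B$ leaves $B$ unchanged.

The *VCG threshold* of bidder $i$ is
$$\tau_i\equiv\max\{z>0:\ i\in \mathrm{cl}(\{j\ne i: v_j\ge z\})\},$$
with $\tau_i=0$ if there is no such $z$. It depends only on $v_{-i}$. Bidder $i$ belongs to $B$ if $v_i>\tau_i$, and does not if $v_i<\tau_i$.

### 2.2 Auctions

An auction maps bids to a lottery over independent sets and to payments. It is *truthful in expectation* if, whatever the others bid, truthful bidding maximizes each bidder's expected utility and makes that utility nonnegative. Let $\mathrm{OPT}$ be the highest expected revenue of such an auction. An auction is *universally truthful* if it is a lottery over deterministic, truthful, individually rational auctions.

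A *selection rule* is a lottery, independent of the prior, over maps from bids to independent sets of *finalists*. Each map must be monotone: a finalist who raises his bid remains a finalist. Let $s_i(v)$ be the probability that $i$ is a finalist.

### 2.3 Seller's problem

Each selection rule defines a lookahead auction in two steps.

**Step 1 (selection).** The seller draws a map from the selection rule.

**Step 2 (pricing).** She offers each bidder $i$ the price $p$ that maximizes $p\Pr(v_i\ge p\mid v_{-i})$, among those $p\in V_i$ at which the drawn map would make $i$ a finalist. Bidder $i$ wins if $v_i\ge p$. He is not served if there is no such $p$ or if $v_{-i}$ has probability zero.

No bidder's price depends on his own bid, and every winner is a finalist. The auction is therefore feasible and universally truthful. The seller's problem is to find a selection rule whose auction earns a large share of $\mathrm{OPT}$ under every prior.

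## 3 Beyond one half

We first remove the prior from the problem. For a nondecreasing allocation function $y:\mathbb R_+\to[0,1]$, write
$$\Pi[y](z)\equiv z\,y(z)-\int_0^z y(t)\,dt$$
for the associated truthful payment.

**Lemma 1 (attainable payments).** *Fix $i$ and a profile $v_{-i}$ of positive probability. If $y$ is nondecreasing and $0\le y\le s_i(\cdot,v_{-i})$, then the conditional expected revenue from $i$ in the lookahead auction is at least $\mathbb E[\Pi[y](v_i)\mid v_{-i}]$.*

A *fallback rule* is a profile of measurable functions $x_i(v)$, each nondecreasing in $v_i$, with $0\le x_i\le s_i$. It is a device for the analysis and is not part of the auction. Define the *fallback payment* and the *spare probability* of bidder $i$ by
$$d_i(v)\equiv\Pi[x_i(\cdot,v_{-i})](v_i),\qquad a_i(v)\equiv s_i(v)-x_i(v).$$

**Lemma 2 (pointwise condition).** *Let $\rho\in[0,1]$. Suppose that some fallback rule satisfies*
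$$\sum_{i\in W}\big(\rho-a_i(v)\big)v_i\ \le\ \sum_{i\in N}d_i(v)\tag{1}$$
*for every profile $v$ and every independent set $W$. Then the lookahead auction earns at least $\rho\cdot\mathrm{OPT}$ under every prior.*

The spare probability can be used to imitate the prices of the optimal auction. Condition (1) requires the fallback payments to cover the resulting shortfall, whichever feasible set the optimal auction serves.

### 3.1 The bracket rule

Let $\mathcal K$ be a matroid with rank function $r$. The sets that can be split into three independent sets of $\mathcal K$ form a matroid, denoted $3\mathcal K$. By the matroid partition theorem (Edmonds, 1965), a set $A$ is independent in $3\mathcal K$ if and only if
$$|A'|\le 3r(A')\qquad\text{for all }A'\subseteq A.\tag{2}$$
One can test this condition, and find a split when it holds, in polynomial time.

**Definition 1.** The **bracket rule** selects finalists as follows.

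1. Draw a Poisson process on $(0,\infty)$ with intensity $dz/z$. Its points divide $(0,\infty)$ into brackets $J=[L,U)$. Independently, draw $\ell$ uniformly from $\{1,2,3\}$.
2. For each bracket, let $E_J\equiv\{i:v_i\in J\}$ and $H_J\equiv\{i:v_i\ge U\}$. Let $\mathcal M_J$ be obtained from $\mathcal M$ by contracting $H_J$ and restricting to $E_J$.
3. Let the *shortlist* $S_J$ be the greedy basis of $3\mathcal M_J$. Split it into three disjoint independent sets of $\mathcal M_J$, by a procedure that depends only on the sets $H_J$, $E_J$, and $S_J$.
4. The finalists from $J$ are the members of the $\ell$-th set, together with all coloops of $\mathcal M_J$.

Two bids $z\le z'$ share a bracket with probability $z/z'$.

**Lemma 3 (selection probabilities).** *The bracket rule is a selection rule. Fix $i$, $v_{-i}$, and the brackets. If $\tau_i=0$, then $i$ is a finalist at every positive bid. Otherwise, let $[L_i,U_i)$ be the bracket containing $\tau_i$. Then:*

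*(a) The bids at which $i$ is shortlisted form an upper ray with endpoint $\sigma_i\in[L_i,\tau_i]$. This ray contains every bid at which $i\in B$.*

*(b) Bidder $i$ is a finalist with probability $1$ if $v_i\ge U_i$, with probability $1/3$ if he is shortlisted and $v_i<U_i$, and with probability $0$ otherwise.*

We call a bidder *pooled* when he is in the second of these three cases.

**Proposition 1 (revenue guarantee).** *Consider the selection rule that picks the greedy basis with probability $9/25$ and follows the bracket rule with probability $16/25$. For every matroid and every prior, its lookahead auction is universally truthful, runs in polynomial time, and earns at least $\frac{13}{25}\,\mathrm{OPT}$.*

### 3.2 Covering the shortfall

We now describe the fallback rule behind Proposition 1. Let $S$ be the union of the shortlists. Expectations in this subsection are over the brackets, at a fixed profile $v$.

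For $\tau_i>0$, Lemma 3 gives
$$s_i=\tfrac9{25}\mathbf 1\{i\in B\}+\tfrac{16}{25}\,\mathbb E\Big[\tfrac13\mathbf 1\{i\in S\}+\tfrac23\mathbf 1\{v_i\ge U_i\}\Big].$$
Define
$$x_i\equiv\tfrac9{25}\mathbf 1\{i\in B\}+\tfrac{16}{25}\,\mathbb E\Big[\tfrac1{12}\mathbf 1\{i\in S\}+\psi_i\mathbf 1\{v_i\ge U_i\}\Big],\qquad \psi_i\equiv\frac{3\tau_i-\sigma_i}{12\,U_i}.$$
The weight $\psi_i$ lies in $[0,1/4]$ and does not depend on $v_i$. Hence $x_i$ is nondecreasing in $v_i$ and $x_i\le s_i$. The spare probability is
$$a_i=\tfrac{16}{25}\,\mathbb E\Big[\tfrac14\mathbf 1\{i\in S\}+\big(\tfrac23-\psi_i\big)\mathbf 1\{v_i\ge U_i\}\Big].\tag{3}$$

The rule $x_i$ mixes offers at the prices $\tau_i$, $\sigma_i$, and $U_i$. Because $\sigma_i/12+\psi_iU_i=\tau_i/4$, its payment is $d_i=c_i+f_i$, where
$$c_i\equiv\tfrac9{25}\tau_i\mathbf 1\{i\in B\}+\tfrac4{25}\tau_i\Pr(U_i\le v_i),\qquad f_i\equiv\tfrac4{75}\,\mathbb E\big[\sigma_i\mathbf 1\{i\text{ is pooled}\}\big].\tag{4}$$
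For $\tau_i=0$, set $x_i=c_i=f_i=0$, so that $a_i=1$. In either case, every $i\in B$ has
$$c_i=\frac1{25}\Big(13\tau_i-\frac{4\tau_i^2}{v_i}\Big).\tag{5}$$

Three lemmas verify (1). The first says that a member of the greedy basis covers his own shortfall.

**Lemma 4 (efficient bidders).** *For every $i\in B$, $\ \big(\tfrac{13}{25}-a_i\big)v_i\le c_i$.*

The second pairs each remaining member of $W$ with an efficient bidder whose payment is still unused. One pairing serves all realizations of the brackets.

**Lemma 5 (ordered exchange).** *For every independent set $W$, there is an injection $\pi:W\setminus B\to B\setminus W$ such that:*

*(a) $v_j\le\tau_{\pi(j)}\le v_{\pi(j)}$ for every $j\in W\setminus B$;*

*(b) for every interval $J=[L,U)$, the set $X_J\equiv\{j\in W\setminus B:\ v_j,v_{\pi(j)}\in J\}$ is independent in $\mathcal M_J$.*

The third says that bidders who miss the shortlist are paid for by the pooled bidders.

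**Lemma 6 (threefold coverage).** *For every bracket $J$ and every independent set $X$ of $\mathcal M_J$,*
$$\sum_{i\in E_J\text{ pooled}}\sigma_i\ \ge\ 3\sum_{j\in X\setminus S_J}v_j .$$

These pieces fit together as follows. A bidder $j\in W\setminus B$ needs a credit of $13v_j/25$. His partner's payment supplies all of it except for $4v_j/25$ in the event that the two share a bracket. In that event, the missing amount comes from $j$'s spare probability if he is shortlisted, and from the pooled bidders if he is not.

## 4 Limits of the approach

Lemma 2 turns the search for a better guarantee into a prior-free design problem. In the smallest market, this problem has an exact solution.

**Proposition 2 (two bidders).** *With two bidders and one item, the largest $\rho$ for which some selection rule and some fallback rule satisfy (1) is $\rho^\star\equiv e/(2e-1)$.*

The optimal rule selects the lower bidder with probability $\rho^\star(1-e^{-u})$, where $u$ is the ratio of the lower bid to the higher one. As under the bracket rule, his chance is roughly proportional to $u$ when the bids are far apart. The best constant for which (1) can be met in all matroids thus lies between $0.52$ and $0.613$.

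## 5 Conclusions

Polynomial-time truthful auctions can guarantee more than half of the optimal revenue in every matroid, with no restriction on the correlation of values. They need no more information about the prior than the original lookahead auction uses. The entire gain comes from randomizing the choice of finalists.

The optimal polynomial-time guarantee for matroids remains open. Proposition 2 shows that reaching the single-item guarantee of $e/(e+1)$ would require an argument other than Lemma 2.

## Appendix

### A.1 Proofs of Section 3

**Proof of Lemma 1.** For an upper ray $C$, let
$$G(C)\equiv\max\{p\Pr(v_i\ge p\mid v_{-i}):\ p\in V_i\cap C\},$$
with $G(C)=0$ if $V_i\cap C$ is empty. The conditional expected revenue from $i$ is $\mathbb E[G(C)]$, where $C$ is the random ray of bids at which $i$ is a finalist.

Let $\xi$ be uniform on $[0,1]$, and let $C_\xi\equiv\{z:s_i(z,v_{-i})>\xi\}$. The random upper subsets $V_i\cap C$ and $V_i\cap C_\xi$ of $V_i$ contain each point with the same probability. They therefore have the same distribution.

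The ray $D_\xi\equiv\{z:y(z)>\xi\}$ is contained in $C_\xi$. Using the lowest point of $V_i\cap D_\xi$ as a price gives
$$G(C_\xi)\ge(\inf D_\xi)\Pr(v_i\in D_\xi\mid v_{-i}),$$
where the right-hand side is zero if $V_i\cap D_\xi$ is empty. Finally, for every $z$,
$$\mathbb E_\xi\big[(\inf D_\xi)\mathbf 1\{z\in D_\xi\}\big]=\int_0^z\Pr(z\in D_\xi,\ t\notin D_\xi)\,dt=\Pi[y](z).$$
Taking expectations over $\xi$ and $v_i$ proves the lemma. Q.E.D.

**Proof of Lemma 2.** Take an optimal auction, with winning probabilities $q_i(v)$ and expected payments $t_i(v)$. Fix $i$ and $v_{-i}$, which we suppress, and list $V_i$ as $z_1<\dots<z_m$.

Truthfulness makes $q_i$ nondecreasing. Let $\mu(z_k)\equiv q_i(z_k)-q_i(z_{k-1})$, with the convention $q_i(z_0)=t_i(z_0)=0$. Individual rationality at $z_1$ and the downward incentive constraints give $t_i(z_k)-t_i(z_{k-1})\le z_k\mu(z_k)$. Hence, for $z\in V_i$,
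$$q_i(z)=\sum_{p\le z}\mu(p),\qquad t_i(z)\le\sum_{p\le z}p\,\mu(p).\tag{6}$$

Let $b(z)\equiv\min\{a_i(z),\rho\}$. For each price $p$, define
$$y^p(z)\equiv x_i(z)+b(z)\mathbf 1\{z\ge p\}.$$
This function equals $x_i$ below $p$ and $\min\{s_i,x_i+\rho\}$ from $p$ onward. It is therefore nondecreasing and at most $s_i$. For $z<p$, its payment is $d_i(z)$. For $z\ge p$, the bound $b\le\rho$ gives
$$\Pi[y^p](z)=d_i(z)+zb(z)-\int_p^z b(t)\,dt\ \ge\ d_i(z)+\rho p-(\rho-a_i(z))^+z .$$

Let $y_i$ be the mixture that puts weight $\mu(p)$ on $y^p$ and the remaining weight on $x_i$. Then $y_i$ satisfies the conditions of Lemma 1. Apply (6) and sum over bidders. At every $v\in V_1\times\dots\times V_n$,
$$\sum_i\Pi[y_i](v_i)\ \ge\ \rho\sum_it_i(v)+\Big[\sum_id_i(v)-\sum_iq_i(v)\big(\rho-a_i(v)\big)^+v_i\Big].$$

Subsets of independent sets are independent, so (1) remains true when each term on its left-hand side is replaced by its positive part. Since $q(v)$ is a convex combination of indicator vectors of independent sets, the expression in square brackets is nonnegative. Taking expectations and applying Lemma 1 completes the proof. Q.E.D.

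**Proof of Lemma 3.** The finalists from $J$ are independent in $\mathcal M_J$, because adding coloops preserves independence. All finalists from higher brackets belong to $H_J$. By induction from the highest occupied bracket downward, the set of all finalists is independent in $\mathcal M$.

Suppose that $v_i\in J=[L,U)$. The definition of $\tau_i$ implies that
$$i\text{ is a coloop of }\mathcal M_J\iff\tau_i<L,\qquad i\text{ is a loop of }\mathcal M_J\iff\tau_i\ge U.\tag{7}$$
Coloops are always shortlisted and selected, and loops never are. This settles the case $\tau_i=0$, as well as the bids $v_i\ge U_i$ and $v_i<L_i$ when $\tau_i>0$.

Now let $v_i$ vary within $J=[L_i,U_i)$. The sets $E_J$ and $H_J$ do not change, and $i$ is not a coloop. Once $i$ belongs to $S_J$, raising his bid within $J$ changes neither $S_J$ nor its split. He is then selected for exactly one value of $\ell$, the same at all such bids. This proves monotonicity for each realization, part (b), and the fact that the shortlisted bids form a ray with $\sigma_i\ge L_i$.

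Finally, if $i\in B$, then $i$ is not spanned in $\mathcal M_J$ by the members of $E_J$ ranked above him. He can thus be added to any independent set formed by them. So he is accepted when the greedy algorithm is run on $3\mathcal M_J$. Hence $i\in S_J$, and $\sigma_i\le\tau_i$. Q.E.D.

**Proof of Lemma 4.** If $\tau_i=0$, then $a_i=1$ and the claim is immediate. Otherwise, let $u\equiv\tau_i/v_i\in(0,1]$.

Under the Poisson process, $Y\equiv\tau_i/U_i$ and $Z\equiv L_i/\tau_i$ are independent and uniform on $[0,1]$. The event $\{v_i\ge U_i\}$ is the event $\{Y\ge u\}$. Since $\sigma_i\ge L_i$, we have $\psi_i\le Y(3-Z)/12$. Therefore
$$\mathbb E\big[\psi_i\mathbf 1\{Y\ge u\}\big]\le\frac{5}{48}(1-u^2).$$
By Lemma 3(a), $i$ is always shortlisted. Equation (3) then gives
$$25a_i\ \ge\ 4+\tfrac{32}3(1-u)-\tfrac53(1-u^2)=13-\tfrac{32}3u+\tfrac53u^2 .$$
By (5), $25c_i/v_i=13u-4u^2$. Adding the two expressions,
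$$25\Big(a_i+\frac{c_i}{v_i}\Big)\ \ge\ 13+\tfrac73u(1-u)\ \ge\ 13 .$$
Q.E.D.

**Proof of Lemma 5.** Extend $W$ to a basis $W_0$ using members of $B$, so that $W_0\setminus B=W\setminus B$. List $B$ in rank order as $b_1,\dots,b_m$. We construct bases $W_1,\dots,W_m$ with $b_1,\dots,b_k\in W_k$, never removing a member of $B$.

If $b_k\in W_{k-1}$, let $W_k\equiv W_{k-1}$. Otherwise, let $C$ be the circuit in $W_{k-1}+b_k$. The set $C-b_k$ spans $b_k$, whereas $B-b_k$ does not. Hence some $j\in C-b_k$ lies outside $\mathrm{cl}(B-b_k)$. In particular $j\notin B$, so $j\in W\setminus B$. Set
$$\pi(j)\equiv b_k,\qquad W_k\equiv W_{k-1}+b_k-j.$$
The process ends with $W_m=B$. Thus $\pi$ is an injection from all of $W\setminus B$ into $B\setminus W$.

*Part (a).* Since $j\notin\mathrm{cl}(B-\pi(j))$, the circuit in $B+j$ contains $\pi(j)$. Every member of this circuit bids at least $v_j$. So $\pi(j)$ is spanned by other bidders who bid at least $v_j$, which gives $\tau_{\pi(j)}\ge v_j$. The inequality $\tau_{\pi(j)}\le v_{\pi(j)}$ holds because $\pi(j)\in B$.

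*Part (b).* For some $k\ge0$, we have $B\cap H_J=\{b_1,\dots,b_k\}$, and this set spans $H_J$. No member of $X_J$ is removed in the first $k$ steps, because its partner is not in $H_J$. The basis $W_k$ therefore contains the disjoint sets $B\cap H_J$ and $X_J$. It follows that $X_J$ is independent after $H_J$ is contracted. Q.E.D.

**Proof of Lemma 6.** Let $r$ be the rank function of $\mathcal M_J$. Call a set $A\subseteq S_J$ *tight* if $|A|=3r(A)$. Unions of tight sets are tight, by (2) and the submodularity of $r$.

For $j\in X\setminus S_J$, let $C_j$ be the circuit of $3\mathcal M_J$ contained in $S_J+j$. It is a minimal set violating (2). Hence, for each $i\in C_j$,
$$|C_j|-1\le3r(C_j-i)\le3r(C_j)\le|C_j|-1 .$$
Equality holds throughout. Thus $C_j-j$ is tight, and every $i\in C_j$ is spanned in $\mathcal M_J$ by $C_j-i$.

Take any $i\in C_j-j$. He is shortlisted, so he is not a loop of $\mathcal M_J$. He is spanned by $C_j-i$, so he is not a coloop. By (7), $\tau_i\in J$, and $i$ is pooled.

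Moreover, $j$ is the lowest-ranked member of $C_j$, because $S_J$ is a greedy basis. If $i$ lowered his bid to a point of $J$ below $v_j$, he would become the lowest-ranked member of the circuit $C_j$ and would not be shortlisted. Nor is he shortlisted at bids below $J$. Hence $\sigma_i\ge v_j$.

For $z>0$, let
$$X_z\equiv\{j\in X\setminus S_J:v_j\ge z\},\qquad T_z\equiv\bigcup_{j\in X_z}(C_j-j).$$
The set $T_z$ is tight and spans the independent set $X_z$. Therefore $|T_z|=3r(T_z)\ge3|X_z|$. Every member of $T_z$ is pooled and has $\sigma_i\ge z$, so
$$\big|\{i\in E_J\text{ pooled}:\ \sigma_i\ge z\}\big|\ \ge\ 3|X_z| .$$
Integrating over $z>0$ proves the lemma. Q.E.D.

**Proof of Proposition 1.** Universal truthfulness follows from Lemma 3 and Section 2.3.

*Revenue.* We verify (1) with $\rho=13/25$. Fix $v$ and $W$, and take $\pi$ from Lemma 5.

For each realization of the brackets, apply Lemma 6 to every set $X_J$ and sum over $J$. This gives
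$$\sum_{j\in W\setminus B}v_j\mathbf 1\{j\in S\}+\frac13\sum_{i\text{ pooled}}\sigma_i\ \ge\ \sum_J\sum_{j\in X_J}v_j .$$
Bidders $j$ and $\pi(j)$ share a bracket with probability $v_j/v_{\pi(j)}$. Multiply by $4/25$, take expectations, and use (3) and (4):
$$\sum_{j\in W\setminus B}a_jv_j+\sum_{i\in N}f_i\ \ge\ \frac4{25}\sum_{j\in W\setminus B}\frac{v_j^2}{v_{\pi(j)}}.\tag{8}$$

The right-hand side of (5) is increasing in $\tau_i$ on $[0,v_i]$. By Lemma 5(a),
$$c_{\pi(j)}\ \ge\ \frac{13}{25}v_j-\frac4{25}\,\frac{v_j^2}{v_{\pi(j)}}.\tag{9}$$
Sum (9) over $j\in W\setminus B$ and add (8) to obtain
$$\sum_{j\in W\setminus B}\Big(\frac{13}{25}-a_j\Big)v_j\ \le\ \sum_{j\in W\setminus B}c_{\pi(j)}+\sum_{i\in N}f_i .$$

Now add the inequality of Lemma 4 for each $i\in W\cap B$. The partners $\pi(j)$ are distinct and lie outside $W$, so no payment $c_i$ is used twice. All payments are nonnegative and $d_i=c_i+f_i$, so (1) follows. Lemma 2 gives the guarantee.

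*Running time.* Sort the submitted bids together with the positive points of $V_1,\dots,V_n$. The auction only needs to know which consecutive points $z<z'$ are separated by the Poisson process. These events are independent and have probabilities $1-z/z'$.

Shortlists, splits, and coloops can be computed in polynomial time. To price a finalist $i$, the seller reruns the selection with the same random draws at each of the $|V_i|$ possible bids. She then makes one conditional-distribution query. Q.E.D.

### A.2 Proofs of Section 4

**Proof of Proposition 2.**

*Part 1 (attainment).* Let $\rho=\rho^\star$, so that $2\rho-1=\rho/e$. Let $v$ be the bid of the higher-ranked bidder, let $w$ be the other bid, and let $u\equiv w/v$.

Select the lower bidder with probability $\rho(1-e^{-u})$ and the higher bidder otherwise. The former probability increases with $u$ and is at most $1-\rho<1/2$. Thus $s_1$ is nondecreasing in $v_1$ and nonincreasing in $v_2$. Draw $\xi$ uniformly from $[0,1]$, and select bidder 1 if $\xi<s_1$ and bidder 2 otherwise. This defines a selection rule.

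Give the lower bidder fallback allocation zero. Give the higher bidder
$$x=\rho\big[(1+u)e^{-u}-e^{-1}\big],$$
which is positive and increasing in $v$. Its integral over bids from $w$ to $v$ is $\rho v(e^{-u}-e^{-1})$. The fallback payment is therefore $\rho we^{-u}$.

The spare probability is $\rho(1-ue^{-u})\ge0$ for the higher bidder and $\rho(1-e^{-u})$ for the lower one. For each bidder, $(\rho-a_i)v_i=\rho we^{-u}$. Hence (1) holds.

*Part 2 (upper bound).* Suppose that (1) holds with constant $\rho$. Taking $W=\{i\}$ gives
$$\rho-s_i+x_i\le\frac{d_1+d_2}{v_i}.\tag{10}$$

Fix the other bid $w$ and let $v_i\to\infty$. The other bidder pays at most $w$. Also, $d_i/v_i\to0$, because $x_i$ is bounded and monotone. Since $s_i\le1$, it follows that $x_i\le1-\rho$ everywhere.

Adding (10) over the two bidders and using $s_1+s_2\le1$,
$$2\rho-1\le\sum_{i=1}^2\Big[d_i\Big(\frac1{v_1}+\frac1{v_2}\Big)-x_i\Big].\tag{11}$$
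We integrate (11) over $[1,\infty)^2$ against the weight
$$\omega(v_1,v_2)\equiv\frac{\exp\big(\min\{v_1,v_2\}/\max\{v_1,v_2\}\big)}{v_1^2v_2^2},$$
whose total mass is $e-1$.

Given the other bid $w$, the function $x_i$ agrees almost everywhere with a mixture of posted prices of total mass at most $1-\rho$. A unit of mass at price $p$ contributes
$$A(p,w)\equiv\int_{\max\{p,1\}}^\infty\Big(\frac pv+\frac pw-1\Big)\omega(v,w)\,dv .$$
We claim that $A(p,w)\le w^{-3}$. If $p\ge w$, let $b\equiv w/p$. Then
$$w^3A(p,w)=\int_0^be^u\Big(\frac{1+u}b-1\Big)du=1 .$$
If $1\le p<w$, let $b\equiv p/w$. Splitting the integral at $v=w$ gives
$$w^3A(p,w)=be-e+1+\int_b^1\frac{e^u}{u^2}\Big(\frac bu+b-1\Big)du\ \le\ be-e+1+eb\int_b^1\frac{du}{u^2}=1 .$$
If $p<1$, then $A(p,w)\le A(1,w)$. This proves the claim.

The right-hand side of (11) therefore integrates to at most
$$2(1-\rho)\int_1^\infty w^{-3}\,dw=1-\rho .$$
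Hence $(2\rho-1)(e-1)\le1-\rho$, which is equivalent to $\rho\le e/(2e-1)$. Q.E.D.
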